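\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Main Theorem}
\newtheorem*{green}{Green's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
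\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\title{Schubert surfaces via invariant factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Schubert surface} of a matrix pencil $L\subseteq\Mat_{n\times m}$ is its closure in $\Gr(n,n+m)$. Galgano, Gesmundo and Keneshlou determined its singularities, degree, class and cohomology ring, established Green's property $N_p$ in an explicit range, and showed that the surface determines the regular component of $L$. We give short proofs of all these results. Ratios of consecutive invariant factors of $L$ give the equations of affine charts of the surface, and the invariant factors of $L\boxplus\dots\boxplus L$ give its Hilbert function. The reconstruction theorem follows from a Taylor expansion at a general point, by an argument that recovers the spaces of minors of a linear matrix space of any dimension.
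\end{abstract}

\maketitle

\section{Introduction}

The closure of an affine space under a polynomial map can be studied by resolving the map at infinity, or by computing the coordinate rings of its affine charts. The second method is seldom practical. For the minors of a matrix pencil it works well, because the invariant factors of the pencil divide one another.

Let $L\subseteq\Mat_{n\times m}$ be a linear space of complex matrices. Its \emph{Schubert variety} $Y_L\subseteq\Gr(n,n+m)$ is the closure of the set of row spans of the matrices $[I_n|X]$ with $X\in L$. We always consider it in the Pl\"ucker embedding. For pencils, that is for $\dim L=2$, Galgano, Gesmundo and Keneshlou \cite{GGK} proved two main theorems, and we give simpler proofs of both. The first expresses the geometry of $Y_L$ through the Kronecker invariants of $L$, which are recalled in Notation~\ref{not}.

\begin{thmx}[\cite{GGK}]\label{main1}
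Let $L\subseteq \Mat_{n\times m}$ be a pencil.
\begin{enumerate}
\item The surface $Y_L$ is normal. Its singular points are Du Val of type $\mathsf A$, apart from at most one point of type $\frac1{\kappa-1}(1,1)$ when $L$ is regular.
\item Its degree is $(n-\eta_\#)^2-\sum_{i,a}\mu_{ia}^2$.
\item Its class is $\frac12(\deg Y_L+\epsilon_\bullet-\eta_\bullet)\,\sigma_{(2)^c}+\frac12(\deg Y_L-\epsilon_\bullet+\eta_\bullet)\,\sigma_{(1,1)^c}$.
\item Its intersection cohomology ring is the one given in Theorem~\ref{thm:ring}.
\item Its ideal is generated in degree at most $2$.
\item It satisfies property $N_p$ for $p\le 2n_\reg+3(\epsilon_\bullet+\eta_\bullet)-3$.
\end{enumerate}
\end{thmx}

The second theorem goes from the surface back to the pencil. We state it as an equivalence, and allow the pencils to have different sizes.

\begin{thmx}[cf.\ \cite{GGK}]\label{main2}
Two pencils have projectively equivalent Schubert surfaces if and only if they have the same generic rank and their regular components agree up to row operations, column operations and the action of $\GL_2$.
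\end{thmx}

\subsection{Context}
The only earlier proofs we know are those of \cite{GGK}. They compute the base scheme of the map $\PP^2\dashrightarrow Y_L$ and its regularity, resolve it by iterated blow-ups, and study the resulting contraction onto $Y_L$ using integrally closed ideals, toric local models and collineation varieties. Reconstruction is then a case analysis of singular points and negative curves. None of these steps is needed here. Beyond textbook facts, we use only the Kronecker--Weierstrass normal form and Green's theorem on curves, both of which are also used in \cite{GGK}.

Several ingredients have earlier sources. Lemma~\ref{lem:minors} is due to Gesmundo and Keneshlou \cite[Lemma~3.2]{GK}; we replace their induction by a direct argument with companion matrices. The proof of item (3) is the Chern character argument of \cite{GGK}, slightly shortened. The use of a hyperplane section for items (5) and (6) also follows \cite{GGK}, and parallels the toric case treated by Schenck \cite{Sch}. The proof of Main Theorem~\ref{main2} rests on the observation that $Y_L$ is Euler-symmetric in the sense of Fu and Hwang, with the spaces of minors as its fundamental forms. Theorem~\ref{thm:forms} is thus an instance of \cite[Theorem~3.7]{FH}, and we prove it directly. For matroid Schubert varieties, the translation action behind it was studied by Crowley \cite{Cro}. Finally, our charts are standard examples of affine $\C^*$-surfaces \cite{FZ}, and the concave sequence $(b_\ell)$ below plays the role of the degree of a divisorial polytope of Ilten and S\"u\ss\ \cite{IS}. These two theories guided the computation, but we use no result from them.

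\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:charts} computes the charts and the Hilbert function, and proves items (1)--(3) of Main Theorem~\ref{main1}. Section~\ref{sec:inter} deduces item (4) from the charts. Section~\ref{sec:recover} proves Main Theorem~\ref{main2} and can be read right after Lemma~\ref{lem:minors}. Section~\ref{sec:syz} deduces items (5) and (6) from the Hilbert function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors and translations}\label{ss:minors}
Write $\C^{n+m}=V\oplus W$, so that the row span of $[I_n|X]$ is the graph of $X\colon V\to W$. We identify $L$ with its image, a dense open subset of $Y=Y_L$. Let $S=\bigoplus S_\ell$ be the ring of polynomial functions on $L$. Let $D_\ell\subseteq S_\ell$ be the span of the $\ell\times\ell$ minors, so that $D_0=\C$ and $D_1=S_1$, and put $D=\bigoplus D_\ell$.

Up to sign, the Pl\"ucker coordinates of $[I_n|X]$ are the minors of $X$ of all sizes. Hence $D$ is the space of linear forms on the linear span of $Y$. The homogeneous coordinate ring $R$ of $Y$ has $R_k=D^k$, the span in $S$ of all products of $k$ elements of $D$.

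Translation by $X\in L$ is induced by the linear automorphism $(v,w)\mapsto(v,w+X(v))$ of $V\oplus W$. It therefore extends to a projective automorphism of $Y$.

\subsection{Invariant factors of pencils}
Let $\dim L=2$, and view $L$ as a matrix of linear forms in $S=\C[x,y]$ of generic rank $d$. For $0\le\ell\le d$ let $\Delta_\ell$ be the greatest common divisor of $D_\ell$. The \emph{invariant factors} $f_\ell=\Delta_\ell/\Delta_{\ell-1}$ are binary forms, defined up to scalars, and
\[
f_1\mid f_2\mid\dots\mid f_d .
\]
For $p\ge0$, the left singular block $S_p^{\rm left}$ is the $p\times(p+1)$ matrix with $x$ on the diagonal, $y$ on the superdiagonal and zeros elsewhere. The right singular block $S_p^{\rm right}$ is its transpose. We write $\boxplus$ for the block sum, and call two matrices equivalent if they differ by constant row and column operations. The theorems of Kronecker and Weierstrass \cite[Ch.~XII]{Gan} state the following.
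\begin{itemize}
\item[(K)] The matrix $L$ is equivalent to a block sum of singular blocks and of a square matrix with nonzero determinant, its \emph{regular component}. The latter has the same nonconstant invariant factors as $L$.
\item[(W)] A square matrix of binary linear forms with nonzero determinant is determined up to equivalence by its invariant factors. For a linear form $\theta$, the sizes of its Jordan blocks with eigenvalue $\theta$ are the nonzero multiplicities of $\theta$ in these factors.
\end{itemize}
In particular, the regular component is equivalent to its transpose. In coordinates with $y\nmid f_d$, it is also equivalent to the block sum of the pencils $K(f_\ell)=xI-yN_\ell$ over the nonconstant $f_\ell$, where $N_\ell$ is the companion matrix of $f_\ell(t,1)$.

\begin{notation}\label{not}
As in \cite{GGK}, $\epsilon_\bullet$ and $\eta_\bullet$ are the total ranks of the left and of the right singular blocks, $\eta_\#$ is the number of right singular blocks, and $n_\reg=\deg\Delta_d$ is the size of the regular component. Thus
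\[
d=n-\eta_\#=n_\reg+\epsilon_\bullet+\eta_\bullet .
\]
We call $L$ \emph{regular} if $\epsilon_\bullet+\eta_\bullet=0$ and \emph{singular} otherwise. This ignores zero rows and columns, which do not affect $D$. The eigenvalues $\theta_1,\dots,\theta_s$ are the distinct linear factors of $f_d$. The distinct sizes of the Jordan blocks with eigenvalue $\theta_i$ are $k_{i1}<\dots<k_{ih_i}$, and $\mu_{ia}$ is the number of these blocks of size at least $a$, for $a\ge1$. We set $k_{i0}=0$ and $\kappa=\sum_ik_{ih_i}=\deg f_d$.
\end{notation}

The computations below are organised by the integers $b_\ell=\ell-\deg\Delta_\ell$. Since $D_1=S_1$, we have $f_1=1$, and
\begin{equation}\label{eq:b}
b_0=0,\qquad b_1=1,\qquad b_d=\epsilon_\bullet+\eta_\bullet,\qquad b_\ell=b_d+\sum_{j>\ell}(\deg f_j-1).
\end{equation}
The increments $b_\ell-b_{\ell-1}=1-\deg f_\ell$ are nonincreasing, so $b_\ell>0$ for $0<\ell<d$. If $L$ is regular, then $d\ge2$ and $\kappa-1=b_{d-1}\ge1$.

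\section{Charts and numerical invariants of Schubert surfaces}\label{sec:charts}

\subsection{The spaces of minors}
Both the charts and the Hilbert function come from the following description of $D$.

\begin{lemma}\label{lem:minors}
For $0\le\ell\le d$ we have $D_\ell=\Delta_\ell\, S_{b_\ell}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ holds by definition. Write $L$ as a block sum of singular blocks and of the pencils $K(f_j)$. A singular block of rank $p$ has every monomial of degree at most $p$ among its minors. Up to signs, $K(f_j)$ contains a singular block of rank $\deg f_j-1$ as a submatrix. A product of minors, one from each block, is a minor of $L$. From the blocks $K(f_j)$ with $j\le\ell$ take the determinants, whose product is $\Delta_\ell$. The other blocks supply every monomial of degree at most $b_d+\sum_{j>\ell}\max(\deg f_j-1,0)$, and this number is at least $b_\ell$ by \eqref{eq:b}.
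\end{proof}

\subsection{Affine charts and singularities}
Call a nonzero linear form $y$ \emph{admissible} if $y\nmid f_d$. Complete such a form to a basis $x,y$ of $S_1$ and put $t=x/y$. The polynomial $\bar f_\ell(t)=f_\ell(t,1)$ has the same degree as $f_\ell$. Define
\[
w_\ell=y\bar f_\ell(t),\qquad z_\ell=w_1\cdots w_\ell=\Delta_\ell\,y^{b_\ell}.
\]
Lemma~\ref{lem:minors} says that $D_\ell=z_\ell\,\C[t]_{\le b_\ell}$. Regarding $z_\ell$ as a linear form on $Y$, let $U_\ell=U_\ell(y)\subseteq Y$ be the affine open set where it does not vanish.

\begin{theorem}\label{thm:charts}
The sets $U_\ell(y)$, with $0\le \ell\le d$ and $y$ admissible, cover $Y$. On $U_\ell$ write $u=w_{\ell+1}$ and $v=1/w_\ell$, when these are defined. Then:
\begin{enumerate}
\item $U_0=L$;
\item for $0<\ell<d$, the functions $t,u,v$ identify $U_\ell$ with the surface
\[
uv=g_\ell(t)\quad\text{in }\C^3,\qquad\text{where } g_\ell=\bar f_{\ell+1}/\bar f_\ell;
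\]
\item if $L$ is singular, then $U_d=\Spec\C[t,v]$ is an affine plane;
\item if $L$ is regular, then $U_d=\Spec\C[v,vt,\dots,vt^{\kappa-1}]$ is the cone over a rational normal curve of degree $\kappa-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The $b_\ell$-th powers of the admissible forms span $S_{b_\ell}$. So the elements $z_\ell$ span $D$ as $\ell$ and $y$ vary, and the charts cover $Y$. The ring $\C[U_\ell]$ is generated by the spaces $D_j/z_\ell=(z_j/z_\ell)\,\C[t]_{\le b_j}$, which gives (1). Since the invariant factors divide one another,
\[
\frac{z_j}{z_\ell}=w_{\ell+1}\cdots w_j\in u^{j-\ell}\,\C[t]\quad(j>\ell),\qquad
\frac{z_j}{z_\ell}=\frac1{w_{j+1}\cdots w_\ell}\in v^{\ell-j}\,\C[t]\quad(j<\ell).
\]
Conversely, $u=z_{\ell+1}/z_\ell$ and $v=z_{\ell-1}/z_\ell$ belong to $\C[U_\ell]$, and so does $t$ when $b_\ell>0$. This proves (3). It also proves (2), because $uv-g_\ell(t)$ is irreducible and $\dim U_\ell=2$.

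If $b_d=0$ and $j<d$, then \eqref{eq:b} gives
\[
D_j/z_d=v^{d-j}\prod_{i>j}(\bar f_d/\bar f_i)\cdot\C[t]_{\le b_j}\subseteq v^{d-j}\,\C[t]_{\le(d-j)(\kappa-1)}=\bigl(v\,\C[t]_{\le\kappa-1}\bigr)^{d-j},
\]
with equality for $j=d-1$. This proves (4).
\end{proof}

We write $\omega$ for the vertex of the cone in (4). It is the point where $D_0,\dots,D_{d-1}$ vanish, so $\omega=[W]$ when $L$ has no zero rows or columns.

\begin{corollary}\label{cor:sing}
Item (1) of Main Theorem~\ref{main1} holds. In particular, $Y$ is $\Q$-factorial.
\end{corollary}
\begin{proof}
The surface $uv=g_\ell(t)$ is singular only where $u=v=0$ and $t=t_0$ is a root of $g_\ell$ of multiplicity $r\ge2$. Near such a point, dividing $u$ by a unit turns the equation into $uv=(t-t_0)^r$, which is of type $\mathsf A_{r-1}$. The vertex $\omega$ is of type $\frac1{\kappa-1}(1,1)$. Quotient singularities are normal and $\Q$-factorial.
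\end{proof}

\begin{example}
For a single Jordan block of size $k\ge2$ and eigenvalue $x$, the invariant factors are $1,\dots,1,x^k$. The chart $U_{k-1}$ is $uv=t^k$, the chart $U_k$ is the cone of degree $k-1$, and the other charts are smooth.
\end{example}

\subsection{Hilbert function and degree}
The next result contains item (2) of Main Theorem~\ref{main1}.

\begin{theorem}\label{thm:hilbert}
For every $k\ge0$ we have $\dim R_k=\frac\alpha2k^2+\frac\beta2k+1$, where
\[
\alpha=d^2-\sum_{i,a}\mu_{ia}^2,\qquad \beta=2d+b_d=2n_\reg+3(\epsilon_\bullet+\eta_\bullet).
\]
In particular, $\deg Y=\alpha$.
\end{theorem}
\begin{proof}
Let $k\ge1$. The space $R_k=D^k$ is spanned by the minors of the pencil $L^{\boxplus k}$, whose invariant factors are those of $L$, each repeated $k$ times. So for $1\le a\le k$, the sequence $b$ of $L^{\boxplus k}$ takes the value $(k-a)b_{\ell-1}+ab_\ell$ at the index $k(\ell-1)+a$. Lemma~\ref{lem:minors}, applied to $L^{\boxplus k}$, gives
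\[
\dim R_k=1+\sum_{\ell=1}^d\sum_{a=1}^k\bigl((k-a)b_{\ell-1}+ab_\ell+1\bigr)
=\frac{k^2}2\sum_{\ell=1}^d(b_{\ell-1}+b_\ell)+\frac k2(2d+b_d)+1 .
\]
Substituting $b_\ell=\ell-\sum_{j\le\ell}\deg f_j$, we find
\[
\sum_{\ell=1}^d(b_{\ell-1}+b_\ell)=d^2-\sum_{j=1}^d\bigl(2(d-j)+1\bigr)\deg f_j .
\]
Now $\deg f_j$ counts the pairs $(i,a)$ with $a\geq 1$ and $\theta_i^a\mid f_j$. The power $\theta_i^a$ divides exactly the last $\mu_{ia}$ invariant factors, so it contributes $1+3+\dots+(2\mu_{ia}-1)=\mu_{ia}^2$ to the last sum.
\end{proof}

\subsection{The class in the Grassmannian}
Let $\cS$ and $\cQ$ be the tautological subbundle and quotient bundle. The classes $\sigma_{(2)^c}$ and $\sigma_{(1,1)^c}$ are dual to $\sigma_{(2)}=c_2(\cQ)$ and $\sigma_{(1,1)}=c_2(\cS)$.

\begin{proof}[Proof of item (3) of Main Theorem~\ref{main1}]
We have $\sigma_{(2)}+\sigma_{(1,1)}=\sigma_{(1)}^2$ and $\sigma_{(2)}-\sigma_{(1,1)}=2\ch_2(\cS)$. So it suffices to show that $\int_Y2\ch_2(\cS)=\epsilon_\bullet-\eta_\bullet$.

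For any matrix $M$ of binary linear forms, choose a projective compactification $Z$ of $\C^2$ on which the row span of $[I|M]$ extends to a morphism to the Grassmannian. Let $\cS_M,\cQ_M$ be the pullbacks of the tautological bundles, and put $\lambda(M)=\int_Z2\ch_2(\cS_M)$. Any two choices of $Z$ are dominated by a third, so $\lambda(M)$ depends only on the equivalence class of $M$. It is additive, because $\cS_{M\boxplus M'}=\cS_M\oplus\cS_{M'}$. The row spans of $[I|M]$ and $[-M^{\mathsf T}|I]$ annihilate each other, so $\cS_{M^{\mathsf T}}\simeq\cQ_M^*$ and $\lambda(M^{\mathsf T})=-\lambda(M)$.

The regular component is equivalent to its transpose, so it contributes $0$. For $M=S_p^{\rm left}$, the matrix $[x_0I|M]$ has rank $p$ at every point $[x_0:x:y]$ of $Z=\PP^2$. Hence $\cS_M=\cO(-1)^{\oplus p}$ and $\lambda(M)=p$. Transposing gives $\lambda(S_p^{\rm right})=-p$. Therefore $\lambda(L)=\epsilon_\bullet-\eta_\bullet$.
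\end{proof}

\section{Intersection numbers of the boundary curves}\label{sec:inter}

In this section we prove item (4) of Main Theorem~\ref{main1}. Let $o$ be the origin of $L$. For singular $L$, every mention of $\omega$ is to be omitted. By Theorem~\ref{thm:charts}, the projection $L\setminus\{o\}\to\PP L$ extends to a morphism $Y\setminus\{o,\omega\}\to\PP L$, given on each chart by $t$. For a nonzero linear form $\theta$, let $F_\theta$ be the closure of the reduced fibre over the point $\theta=0$.

\begin{lemma}\label{lem:chain}
Let $y$ be admissible and independent of $\theta$, and take $t=\theta/y$. Let $0=k_0<\dots<k_h$ be the distinct values of $a_\ell=\ord_\theta f_\ell$. Then $F_\theta$ has $h+1$ irreducible components $C_0,\dots,C_h$, with the following properties.
\begin{enumerate}
\item Along $C_j$, the function $t$ has order $1$ and $y$ has order $-k_j$.
\item $C_{j-1}\cdot C_j=1/(k_j-k_{j-1})$, and nonconsecutive components are disjoint.
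\item Only $C_0$ meets $U_0$, and only $C_h$ meets $U_d$. Each meets that chart in the line $t=0$.
\item If $h=0$, then the only point of $F_\theta$ outside $L$ is the point $v=0$ of $F_\theta\cap U_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The charts $U_\ell=U_\ell(y)$ cover $F_\theta$. Indeed, they contain $o$ and $\omega$. Any other point of $F_\theta$ lies in some $U_\ell(y')$, and the ratio $(y/y')^{b_\ell}$ of the forms defining $U_\ell(y)$ and $U_\ell(y')$ is nonzero there.

For $1\le\ell\le d$, inverting $v$ on $U_\ell$ gives $U_{\ell-1}\cap U_\ell=\Spec\C[t,w_\ell^{\pm1}]$. Let $G_\ell$ be the closure of the curve $t=0$ of this open set. Along $G_\ell$, the function $t$ has order $1$ and $y=w_\ell/\bar f_\ell(t)$ has order $-a_\ell$. The lines $F_\theta\cap U_0$ and $F_\theta\cap U_d$ are dense in $G_1$ and $G_d$, respectively.

For $0<\ell<d$, the set $F_\theta\cap U_\ell$ is the conic $uv=g_\ell(0)$ in the plane $t=0$. If $a_{\ell+1}=a_\ell$, it is a hyperbola contained in $U_{\ell-1}\cap U_{\ell+1}$, and $G_\ell=G_{\ell+1}$. If $r=a_{\ell+1}-a_\ell>0$, it is the union of the $v$-axis, which lies in $G_\ell$, and the $u$-axis, which lies in $G_{\ell+1}$. Near their common point, $u=g_\ell(t)/v$ has divisor $rG_\ell$ and restricts to a coordinate on $G_{\ell+1}$. The local intersection number is therefore $1/r$.

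Setting $C_j=G_\ell$ for any $\ell$ with $a_\ell=k_j$ gives (1)--(3). If $h=0$, all the conics are hyperbolas, so $F_\theta\cap U_{d-1}\subseteq\dots\subseteq F_\theta\cap U_0$. This gives (4).
\end{proof}

Let $C_{i0},\dots,C_{ih_i}$ be the components of $F_{\theta_i}$, and let $\gamma_{ij}$ be their classes in the space $\mathrm N^1_\Q(Y)$ of $\Q$-divisors modulo numerical equivalence. Let $\zeta$ be the class of the closure of a general affine line of $L$. If $L$ is singular, let $C_\infty$ be the closure of the line $v=0$ of $U_d$, and put $\tau=0$. If $L$ is regular, put $C_\infty=0$ and $\tau=1/(\kappa-1)$. Finally, put
\[
\rho_{ij}=\frac1{k_{ij}-k_{i,j-1}}\quad(1\le j\le h_i),\qquad\rho_{i,h_i+1}=0 .
\]

\begin{theorem}\label{thm:ring}
The rational cohomology and intersection cohomology of $Y$ agree. They are $\Q$, $\mathrm N^1_\Q(Y)$, $\Q$ in degrees $0,2,4$, and zero otherwise. The classes $\gamma_{ij}$ with $j\ge1$, together with $[C_\infty]$ if $L$ is singular, form a basis of $\mathrm N^1_\Q(Y)$, and
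\[
\zeta=[C_\infty]+\sum_{i,j}k_{ij}\gamma_{ij}.
\]
For $j,j'\ge1$ and $i\ne i'$, with $\delta$ the Kronecker symbol, the products are
\begin{gather*}
\zeta^2=1+\tau,\qquad \zeta\cdot\gamma_{ij}=\tau\,\delta_{j,h_i},\qquad
\gamma_{ij}\cdot\gamma_{i'j'}=\tau\,\delta_{j,h_i}\delta_{j',h_{i'}},\\
\gamma_{ij}\cdot\gamma_{ij'}=
\begin{cases}
\tau\,\delta_{j,h_i}-\rho_{ij}-\rho_{i,j+1}&\text{if }j'=j,\\
\rho_{i,j+1}&\text{if }j'=j+1,\\
0&\text{if }j'>j+1.
\end{cases}
\end{gather*}
\end{theorem}
\begin{proof}
Fix an admissible form $y$. The boundary $B=Y\setminus L$ is a hyperplane section, hence a curve. By Lemma~\ref{lem:chain}(3), its components lying in some $F_\theta$ are the $C_{ij}$ with $j\ge1$. Any other component meets the general $F_\theta$ away from $\omega$. By Lemma~\ref{lem:chain}(4), this leaves only $C_\infty$, in the singular case. Along $C_\infty$ the function $y=1/(v\bar f_d(t))$ has a simple pole. Together with Lemma~\ref{lem:chain}(1), this gives
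\[
\dv(y)=F_y-C_\infty-\sum_{i,j}k_{ij}C_{ij},\qquad \dv(\theta/y)=F_\theta-F_y .
\]
So all the curves $F_\theta$ have the same class. This class is $\zeta$, since the connected group of translations acts trivially on $\mathrm N^1_\Q(Y)$. The formula for $\zeta$ follows.

Two distinct curves $F_\theta$ meet only at $o$, where they are transverse, and at $\omega$, where they are rulings of the cone. On the cone, $vt^{\kappa-1}$ cuts out $\kappa-1$ times the ruling $t=0$ and restricts to a coordinate on every other ruling. Hence two distinct rulings have local intersection number $\tau$. By Lemma~\ref{lem:chain}(3), this gives the first line of products. The cases $j'>j$ are Lemma~\ref{lem:chain}(2). The case $j'=j$ follows on multiplying $\zeta=\gamma_{i0}+\dots+\gamma_{ih_i}$ by $\gamma_{ij}$.

Since $L\simeq\C^2$, the exact sequence $H^q_c(L)\to H^q(Y)\to H^q(B)\to H^{q+1}_c(L)$ gives $H^3(Y)=0$ and $H^2(Y)\simeq H^2(B)$. Thus the components of $B$ form a basis of $H_2(Y,\Q)$. By Corollary~\ref{cor:sing}, $Y$ is a rational homology manifold, so its rational cohomology equals its intersection cohomology and satisfies Poincar\'e duality. Hence $H^1(Y,\Q)=0$, and the components of $B$ form a basis of $H^2(Y,\Q)$ with nondegenerate intersection matrix. This identifies $H^2(Y,\Q)$ with $\mathrm N^1_\Q(Y)$.
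\end{proof}

\begin{remark}
Our curves are those of \cite[Theorem~4.8]{GGK}. In the coordinates $t=\theta_i/y$ and $1/y$ on $\PP(\C\oplus L)$, the line at infinity is $1/y=0$. The $k$-th exceptional curve of the blow-up used in that paper is $t=0$ in the chart with coordinates $t$ and $1/(yt^k)$. Since $v=1/(y\bar f_\ell(t))$, the curves $C_\infty$ and $C_{ij}$ are the images of the line at infinity and of the $k_{ij}$-th exceptional curve.
\end{remark}

\section{Recovering the invariant factors from the surface}\label{sec:recover}

Here two varieties are projectively equivalent if a linear isomorphism between their linear spans carries one onto the other. We deduce Main Theorem~\ref{main2} from a statement that holds in every dimension.

\begin{theorem}\label{thm:forms}
Let $L,L'$ be linear spaces of matrices, with spaces of minors $D_\ell,D'_\ell$. Then $Y_L$ and $Y_{L'}$ are projectively equivalent if and only if there is a linear isomorphism $A\colon L\to L'$ with $A^*D'_\ell=D_\ell$ for all $\ell$.
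\end{theorem}
\begin{proof}
The condition is sufficient by Section~\ref{ss:minors}. Conversely, let $g\colon Y_L\to Y_{L'}$ be a projective equivalence. The dense open sets $g(L)$ and $L'$ meet, so after composing $g$ with translations on both sides we may assume $g(0)=0$. Let $A\colon L\to L'$ be the differential of $g$ at $0$, which is invertible.

Let $\Phi\colon D'\to D$ be the isomorphism of linear forms that induces $g$. Near $0$ we have
\[
\Phi(P)=\Phi(1)\cdot(P\circ g)\qquad\text{for all }P\in D',
\]
and $c=\Phi(1)(0)\ne0$ because $g(0)\in L'$. If $P\in D'_\ell$, the part of degree $\ell$ in the Taylor series of the right-hand side is $c\,(P\circ A)$. The left-hand side lies in $D$, which is a graded subspace of $S$. Hence $P\circ A\in D_\ell$. The same argument for $g^{-1}$ gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
By Lemma~\ref{lem:minors}, the equalities $A^*D'_\ell=D_\ell$ all hold if and only if $d=d'$ and $\Delta'_\ell\circ A=\Delta_\ell$ for every $\ell\le d$, up to scalars. This says that $d=d'$ and that $A$ matches the nonconstant invariant factors of the two pencils. By (K) and (W), the last condition means that the regular components are equivalent after the change of variables $A$. Now apply Theorem~\ref{thm:forms}.
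\end{proof}

The proof also gives a reconstruction procedure. At a general point of $Y_L$, the leading Taylor terms of the hyperplane sections span the spaces $D_\ell$. Their greatest common divisors $\Delta_\ell$ give the eigenvalues and the Jordan blocks.

\begin{remark}
In the ``if'' direction, equality of generic ranks cannot be replaced by equality of sizes, so this hypothesis should be added to \cite[Corollary~3.5]{GGK}. The $6\times6$ pencils $S_2^{\rm left}\boxplus S_3^{\rm right}$ and $(S_1^{\rm left}\boxplus S_1^{\rm right})^{\boxplus2}$ have no regular component, and their surfaces have degrees $25$ and $16$.
\end{remark}

\section{Quadrics and higher syzygies}\label{sec:syz}

A variety with homogeneous coordinate ring $R$ has property $N_p$ if it is projectively normal and $\mathrm{Tor}_i^{\Sym R_1}(R,\C)$ is concentrated in degree $i+1$ for $1\le i\le p$. The following result gives items (5) and (6), and completes the proof of Main Theorem~\ref{main1}.

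\begin{theorem}\label{thm:syz}
The surface $Y$ has property $N_{\beta-3}$, where $\beta=2n_\reg+3(\epsilon_\bullet+\eta_\bullet)$. Its ideal is generated in degree at most $2$.
\end{theorem}

We combine Theorem~\ref{thm:hilbert} with a classical result on curves.

\begin{green}[{\cite[Theorem~4.a.1]{Gre}}]
Let $p\ge0$. On a smooth irreducible projective curve of genus $g$, the complete linear series of a line bundle of degree at least $2g+1+p$ defines an embedding with property $N_p$.
\end{green}

\begin{proof}[Proof of Theorem~\ref{thm:syz}]
If $d=1$, then $Y$ is a plane. Otherwise $\beta=2d+b_d\ge4$, so the first assertion implies the second.

Let $z\in R_1$ be general and put $\bar R=R/zR$. Since $Y$ has finitely many singular points, $C=\operatorname{Proj}\bar R$ is a smooth irreducible curve by Bertini's theorem. Since $R$ is a domain, Theorem~\ref{thm:hilbert} gives
\[
\dim\bar R_k=\alpha k+\tfrac12(\beta-\alpha)\qquad\text{for every }k\ge1 .
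\]
This is then the Hilbert polynomial of $C$, so the genus $g$ of $C$ satisfies
\[
\deg C=\alpha=2g+1+(\beta-3).
\]
By Riemann--Roch, $\bar R$ and $\Gamma=\bigoplus_{k\ge0}H^0(C,\cO_C(k))$ have the same dimension in every degree. The natural map $\bar R\to\Gamma$ is injective in degree $1$: if $z'\in R_1$ vanishes on $C$, then $z'/z$ is regular on $Y$, hence constant. By Green's Theorem, $\Gamma$ is generated in degree $1$. So the map is surjective, and therefore an isomorphism.

Because $z$ is a nonzerodivisor, the graded Betti numbers of $R$ over $\Sym R_1$ equal those of $\Gamma$ over $\Sym\Gamma_1$. By Green's Theorem, they satisfy the condition for $N_{\beta-3}$. Finally, $\Gamma$ has depth $2$, so $R$ has depth $3$ and equals $\bigoplus_kH^0(Y,\cO_Y(k))$. As $Y$ is normal, it is projectively normal.
\end{proof}

\end{document}
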